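\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newcommand{\C}{{\mathbb C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf FEW WEIGHT SYSTEMS ARE DETERMINED BY INTERSECTION GRAPHS}\\
\vspace{0.4in}
{\footnotesize ABSTRACT}\\
{\ }\\
\parbox{4.5in}{\footnotesize \ \ \ \ \ We measure the failure of the Intersection Graph Conjecture. In each fixed loop order, the number of independent primitive weight systems of degree $n$ which depend only on the intersection graph is bounded independently of $n$. Among the primitive weight systems of the colored HOMFLYPT polynomials, with all loop orders allowed, the number is of order exactly $n^3$, out of a total exceeding $e^{c\sqrt n}$. In both settings, therefore, almost all finite type invariants distinguish mutant knots. The proofs rest on a family of local relations on Jacobi diagrams which are forced by mutation.}\\
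\vspace{0.4in}
\end{center}
\tableofcontents

\section{Introduction}\label{S:intro}

Chmutov, Duzhin and Lando \cite{cdl} conjectured that the value of a weight system on a chord diagram can be read off from the intersection graph of the diagram. This is true for the weight systems of the Conway, HOMFLYPT and Kauffman polynomials, which Mellor \cite{me} expressed in terms of adjacency matrices. It is also true for all weight systems of degree at most 10 \cite{mu}. It fails in degree 11, because of an invariant of Morton and Cromwell \cite{mc} which distinguishes mutant knots. Mellor \cite{me} raised the question of how badly it fails.

Chmutov and Lando \cite{cl} gave a qualitative answer: a canonical finite type invariant is unchanged by Conway mutation exactly when its weight system depends only on the intersection graph. Several families of such weight systems are known (see \cite{cl,it,kl,la,mc}). But these results do not say whether they make up a large or a small part of all weight systems. Our goal is to show that they make up a very small part.

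We prove this in two forms. First, the primitive weight systems of degree $n$ are filtered by loop order, and the space of those with loop order at most $g$ has dimension at least of order $n^{g-1}$ when $n-g$ is odd \cite{da}. We show that the subspace determined by intersection graphs has {\it bounded} dimension as $n\to\infty$, and we describe the form of its elements (Theorem~\ref{T:loop}). This applies to all weight systems, whether or not they come from Lie algebras. Second, we consider all loop orders at once for the colored HOMFLYPT polynomials, which are the source of the best known lower bound, $e^{c\sqrt n}$, for the number of primitive invariants \cite{da}. Here the subspace determined by intersection graphs has dimension of order {\it exactly} $n^3$ (Theorem~\ref{T:homfly}).

Section~\ref{S:prelim} collects the background on Jacobi diagrams, mutation and flows. In section~\ref{S:relations} we turn mutation into a local relation at a trivalent vertex. In section~\ref{S:loop} we use this relation to reduce $g$-loop weight systems to functions on marked chord diagrams with $g-1$ chords. We also give lower bounds, and the exact answer for two loops. Section~\ref{S:homfly} treats the colored HOMFLYPT polynomials.

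{\it Remark:} Several of our tools are due to others. The encoding of legs by polynomials is standard in the theory of the loop expansion \cite{ro,gk}. The multiplicity-free criterion of Proposition~\ref{P:free} is due to Morton and Cromwell \cite{mc}. The use of planar graphs to find leading terms in section~\ref{S:homfly} comes from Chmutov and Duzhin \cite{cd} and Dasbach \cite{da}. Insertion at a vertex is Vogel's operation \cite{vo}, and ladders were studied by Vogel and by Kneissler \cite{kn}.

\section{Preliminaries}\label{S:prelim}

\subsection{Weight Systems and Jacobi Diagrams}

We work over $\C$, and refer to \cite{bn,cdm} for the facts recalled here. Let $A_n$ be the space of chord diagrams with $n\ge2$ chords, modulo the 4-term relation. A {\it weight system} will mean a linear functional on $A_n$. The same space is spanned by Jacobi diagrams with legs on an oriented circle, modulo the STU relation.

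Let $B_{g,u}$ be the space of connected open Jacobi diagrams with first Betti number $g$ and $u\geq1$ legs, modulo the AS and IHX relations. These diagrams have degree
$$n=g+u-1,$$
and $n$, $g$ and $u$ will always be related in this way. Averaging over all ways of attaching the legs to the circle gives an isomorphism $\chi$ from $\bigoplus_g B_{g,u}$ to the primitive subspace $P_n\subset A_n$. A weight system is {\it primitive} if it vanishes on products. Restriction identifies the primitive weight systems with $P_n^*$. They satisfy the 1-term relation, and correspond to invariants which are additive under connected sum.

\subsection{Intersection Graphs and Mutation}\label{SS:mutation}

The {\it intersection graph} $\Gamma(D)$ of a chord diagram $D$ has the chords as its vertices and the crossing pairs of chords as its edges. A {\it share} in $D$ is a pair of disjoint arcs such that any chord with one end on the arcs has both ends on them. A {\it mutation} exchanges the contents of the two arcs, or reverses the contents of both, or does both of these things. Chmutov and Lando \cite[Theorem 2]{cl} proved that two chord diagrams have the same intersection graph if and only if they are related by a sequence of mutations.

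\begin{defn}
A weight system $W$ is {\bf mutation invariant} if $W(D)$ depends only on $\Gamma(D)$. We let $M_n\subset P_n^*$ be the space of primitive mutation invariant weight systems.
\end{defn}

The restriction to $P_n$ of any mutation invariant $W$ lies in $M_n$. Indeed, the projection of $A_n$ onto $P_n$ along the products is
$$\pi(D)=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\sum D_1\cdots D_k,$$
where the inner sum runs over ordered partitions of $D$ into $k$ nonempty subdiagrams (compare \cite{la}). The intersection graphs of the terms are determined by $\Gamma(D)$, so $W\circ\pi$ is mutation invariant.

We will need to reflect Jacobi diagrams as well as chord diagrams. To do so, we reflect the positions of the legs, keep the orientations of the trivalent vertices, and multiply by $(-1)^{\#\rm legs}$. This operation respects the STU relation, and on chord diagrams it is the usual reflection.

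\subsection{Loop Order}

\begin{defn}
A primitive weight system $W$ has {\bf loop order at most $g$} if $W\circ\chi$ vanishes on connected diagrams with first Betti number greater than $g$. Its {\bf symbol} is then the restriction of $W\circ\chi$ to $B_{g,u}$. We let $M_{g,u}\subset B_{g,u}^*$ be the space of symbols of the elements of $M_n$ with loop order at most $g$.
\end{defn}

Thus $\dim M_n=\sum_g\dim M_{g,u}$. Reflecting the whole circle preserves intersection graphs and acts on $\chi(B_{g,u})$ by $(-1)^u$, so $M_{g,u}=0$ for odd $u$. For $g\le1$ the space $B_{g,u}$ has dimension at most 1.

\begin{lem}\label{L:order}
Let $W$ have loop order at most $g$. Then $W$ vanishes on Jacobi diagrams of degree $n$ with fewer than $u$ legs on the circle, and its value on a diagram with $u$ legs does not depend on the order of the legs.
\end{lem}
{\sc Proof:} By STU, reordering the legs changes a diagram by diagrams with fewer legs. So the second claim follows from the first. For the first, induction on the number of legs lets us reorder them freely. A disconnected diagram then becomes a product. A connected one becomes the image under $\chi$ of a diagram with more than $g$ loops. $\Box$

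\subsection{Flows}\label{SS:flows}

Let $G$ be a connected trivalent graph with oriented vertices and first Betti number $g\ge2$. Loops and multiple edges are allowed. A {\it flow} on $G$ is an element of $H_1(G;\C)$. Each oriented edge $e$ gives a linear function $p_e$ on flows, and the three inflows at any vertex add up to 0.

We associate to a monomial $\prod p_e^{k_e}$ the open diagram obtained by attaching $k_e$ legs to each edge $e$, all on its left side. By AS and IHX, this extends to a linear map $f\mapsto(G,f)\in B_{g,u}$ on the homogeneous polynomials of degree $u$ on $H_1(G;\C)$. The elements $(G,f)$ span $B_{g,u}$, since a diagram with two legs at one vertex is zero.

Let $e$ be an edge which is not a loop, and let $G'$ and $G''$ be the other two graphs in the IHX relation at $e$. We identify flows on $G$, $G'$ and $G''$ by their values on the edges other than $e$. Any $f$ can be written without using $p_e$, so
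\begin{equation}\label{E:ihx}
(G,f)=\pm(G',f)\pm(G'',f),
\end{equation}
with signs independent of $f$.

\subsection{Lie Algebras}\label{SS:lie}

Let $\g$ be a simple Lie algebra with an invariant metric, or $\gl_N$ with the trace form. Contracting structure constants, with $x\in\g$ placed on every leg, turns $D\in B_{g,u}$ into an invariant polynomial $\Phi_\g(D)(x)$ of degree $u$. A leg attached to an edge acts as $\pm\ad x$.

An irreducible module $V$ gives a weight system $W_V$, whose value on a diagram is the scalar by which the diagram acts on $V$. If $V$ has highest weight $k\omega$, this scalar is a polynomial in $k$. For the diagram $\chi(D)$ it has degree at most $u$, and its coefficient of $k^u$ is $\Phi_\g(D)(x)$, where $x$ corresponds to $\omega$ under the metric.

\section{Relations Forced by Mutation}\label{S:relations}

In this section we show that a mutation, which rearranges a large part of the circle, has consequences for symbols which are local and do not involve the circle at all.

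\subsection{A Relation on Three Edges}

Let $T$ and $E$ be open Jacobi diagrams, each with three numbered free ends in addition to its legs. Assume that $T$ is connected, and that every component of $E$ contains a free end. For $\sigma\in S_3$, join the $i$th end of $T$ to the $\sigma(i)$th end of $E$. Orient the three new edges towards $T$, and attach one more leg to each of them. Let $[T,E]$ be the sum of these six connected diagrams.

\begin{thm}\label{T:relation}
Suppose that $T$ has an odd number of legs, not counting its free ends, and that $[T,E]\in B_{g,u}$. Then every $w\in M_{g,u}$ vanishes on $[T,E]$.
\end{thm}
{\sc Proof:} Let $w$ be the symbol of $W$. Divide the circle into four consecutive arcs $L,J,R,J'$. For a subset $X\subset\{1,2,3\}$, let $E_X$ be the result of attaching the ends of $E$ numbered by $X$ to $J$, and its other ends and all its legs to $J'$, in any order.

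Next we attach $T$ to $L\cup R$. Each of its three ends goes on $L$ or on $R$, with lower-numbered ends closer to $J$. All its legs go on $L$, farther from $J$ than the ends. Let $S_L$ be the sum of these eight diagrams, with a factor $-1$ for each end placed on $R$. Define $S_R$ in the same way, but with the legs in the mirror-image positions on $R$.

Consider the reflection which exchanges $L$ and $R$. It introduces no sign of its own, since $T$ meets the circle in an even number of points. It moves each of the three ends to the opposite side, so it takes $S_L$ to $-S_R$. If we expand $T$ and $E$ into chords by STU, then $L\cup R$ is a share in every term, and the reflection of this share is a mutation. Therefore
\begin{equation}\label{E:mut}
W(S_L\cup E_X)+W(S_R\cup E_X)=0.
\end{equation}

By STU, the difference between placing an end just before $J$ and just after $J$ is the sum of all ways of attaching it to an edge which arrives at $J$. We apply this to the first end of $T$, then the second, and then the third. Both $S_L\cup E_X$ and $S_R\cup E_X$ become sums over all maps $\sigma:\{1,2,3\}\to X$, where in the term for $\sigma$ the $i$th end of $T$ is attached to the edge leading to the $\sigma(i)$th end of $E$.

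Each term has $u$ legs on the circle: the legs of $T$, the legs of $E$, and the three ends of $E$. By Lemma~\ref{L:order}, its value $a_\sigma$ under $W$ depends only on $\sigma$. So (\ref{E:mut}) says that, for every $X$, the sum of $a_\sigma$ over the maps with image in $X$ is zero. By inclusion-exclusion, the sum over the bijections is zero. Up to an overall sign, this sum is $w([T,E])$. $\Box$

\subsection{Two Special Cases}

Let $v$ be a vertex of a trivalent graph $G$, with inflows $p_1,p_2,p_3$, and put
$$F_v=p_1p_2p_3(p_1-p_2)(p_2-p_3)(p_3-p_1).$$
Let $G^v$ be the graph obtained by replacing $v$ with a triangle, and let $q_1,q_2,q_3$ be the flows along its cyclically oriented sides.

\begin{cor}\label{C:relations}
For every homogeneous polynomial $h$ on the flows of $G$, the symbols of mutation invariant weight systems vanish on
$$(G,\,F_vh)\qquad\mbox{and}\qquad\bigl(G^v,\;p_1p_2p_3(q_1+q_2+q_3)h\bigr).$$
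\end{cor}
{\sc Proof:} We may assume that $h$ is a monomial. Let $E$ be $(G,h)$ with the vertex $v$ cut out.

For the first element, let $T$ be a tripod with 0, 1 and 2 legs on its three arms. An odd permutation reverses the orientation of its center. So the sum over $S_3$ is a Vandermonde determinant, and $[T,E]=\pm(G,F_vh)$.

For the second, let $T$ be a triangle with a free end at each corner and one leg on one side. An odd permutation reverses the three corners and also the direction of the side, and these signs cancel. So $[T,E]$ is $\pm2$ times the second element. $\Box$

\section{Marked Chord Diagrams and Fixed Loop Order}\label{S:loop}

We now study the first relation of Corollary~\ref{C:relations}. We will see that, together with IHX, it confines a symbol to finitely many flows, and that these flows can be moved onto marked chord diagrams. As in \cite{me}, a {\it marked chord diagram} is a chord diagram with a distinguished subset of its chords.

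\subsection{Balanced Flows}

\begin{defn}
A flow $\varphi$ is {\bf normalized} if it takes the value $\pm1$ on some edge, and all its nonzero values have modulus at least $1$. It is {\bf balanced} if $F_v(\varphi)=0$ for every vertex $v$. It is {\bf admissible} if it is normalized and all its values lie in $\{0,\pm1,\pm2\}$.
\end{defn}

Every nonzero flow is a multiple of a normalized one, and every admissible flow is balanced. A graph has only finitely many admissible flows.

If the inflows at $v$ are $(1,l,-1-l)$, then $F_v=0$ exactly when $l\in\{0,-1,1,-2,-\frac12\}$. Unless $l=-\frac12$, the inflows are therefore
\begin{equation}\label{E:types}
(1,-1,0)\quad\mbox{or}\quad(1,1,-2)
\end{equation}
in some order. So for a normalized balanced flow, the edges with value $\pm1$ form disjoint cycles, which we call {\it unit cycles}.

\begin{lem}\label{L:grow}
Let $\varphi$ be a normalized balanced flow on $G$, and let $C$ be a unit cycle which misses some vertex. Then there is an edge $e$, not a loop, with value $0$ or $\pm2$, and with the following property. On each of the graphs $G'$ and $G''$ of the IHX relation at $e$, either $\varphi$ is not balanced, or it is normalized and has a unit cycle longer than $C$.
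\end{lem}
{\sc Proof:} Choose an edge $e$ from a vertex $v$ of $C$ to a vertex $v'$ not on $C$. Its value is $0$ or $\pm2$, by (\ref{E:types}). In $G'$, each of the two new vertices meets one half-edge of $C$, one half-edge which came from $v'$, and the new edge. The first has value $\pm1$, and the second does not have value $\pm\frac12$. So if $\varphi$ is balanced on $G'$, both new vertices are of the form (\ref{E:types}) up to sign, and $\varphi$ is normalized. The edges of $C$ form a path in $G'$ joining the two new vertices, and the unit cycle containing this path is longer than $C$. The same applies to $G''$. $\Box$

\subsection{The Upper Bound}

\begin{thm}\label{T:loop}
For each $g\ge2$ there is a number $u_0$ with the following property. If $u\ge u_0$ is even and $w\in M_{g,u}$, then there are unique numbers $w[G,\varphi]=w[G,-\varphi]$ such that
$$w(G,f)=\sum_{\varphi\ {\rm admissible}}w[G,\varphi]\,f(\varphi)$$
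for all $G$ and $f$. These numbers are determined by those for which $\varphi$ has a unit cycle through every vertex, and
$$\dim M_{g,u}\le 2^{g-1}(2g-3)!!.$$
In particular, the space of elements of $M_n$ with loop order at most $g$ has dimension bounded independently of $n$.
\end{thm}
{\sc Proof:} For each $G$ with $g$ loops, let $I_G$ be the homogeneous ideal spanned by those $f$ for which $w(G,fh)=0$ for all homogeneous $h$ and all $w\in M_{g,\deg fh}$. It contains every $F_v$, by Corollary~\ref{C:relations}. By (\ref{E:ihx}),
\begin{equation}\label{E:ideals}
I_G\supset I_{G'}\cap I_{G''}.
\end{equation}

Let $\varphi$ be a normalized flow. We claim that {\it the localization of $I_G$ at the point $\varphi$ contains the ideal of the line $\C\varphi$, and is the whole local ring unless $\varphi$ is admissible.}

If a flow is not balanced, some $F_v$ is a unit there, and the localization is the whole local ring. For balanced $\varphi$ we use downward induction on the length of a longest unit cycle $C$.

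Suppose first that $C$ passes through every vertex. Then $\varphi$ is admissible. At a vertex of either type in (\ref{E:types}), exactly one of the six linear factors of $F_v$ vanishes at $\varphi$, so this factor lies in the localization. Its vanishing says that the two edges of $C$ at $v$ have values in the same ratio as they do for $\varphi$. A flow is determined by its values on $C$. So these linear forms generate the ideal of $\C\varphi$, as required.

Otherwise, take $e$ as in Lemma~\ref{L:grow}. On each of $G'$ and $G''$, either $\varphi$ is not balanced or the inductive hypothesis applies. If $\varphi$ is not admissible on $G$, it is not admissible on $G'$ or $G''$ either, since the offending value is not on $e$. Localization commutes with finite intersections, so the claim follows from (\ref{E:ideals}).

Let $\mathfrak a_G$ be the ideal of the union of the lines spanned by admissible flows. By the claim, the homogeneous ideal $\{f: f\mathfrak a_G\subset I_G\}$ has no zero other than possibly the origin. By the Nullstellensatz it contains all forms of large degree. Since $\mathfrak a_G$ is finitely generated, $I_G$ contains every form of large degree in $\mathfrak a_G$. There are only finitely many graphs $G$. So for $u$ large, each $w(G,\cdot)$ is a linear combination of evaluations at admissible flows.

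Evaluations at finitely many pairwise nonproportional vectors are linearly independent on forms of large degree. After increasing $u_0$, this gives the uniqueness of the coefficients. It also lets us compare coefficients in (\ref{E:ihx}). For $\varphi$ admissible and $e$ as in Lemma~\ref{L:grow}, we get
$$w[G,\varphi]=\pm w[G',\varphi]\pm w[G'',\varphi],$$
where a term is omitted if $\varphi$ is not balanced on its graph. Repeating this, we reach pairs $(G,\varphi)$ with a unit cycle through every vertex.

Such a graph is a chord diagram with $g-1$ chords. Mark the chords with value $\pm2$. The direction of $\varphi$ along the circle changes exactly at the ends of marked chords, so the marked diagram determines $\varphi$ up to sign. There are at most $2^{g-1}(2g-3)!!$ marked diagrams, which gives the bound. The last statement follows by summing over loop orders. $\Box$

Dasbach \cite{da} showed that, for even $u$, $\dim B_{g,u}$ is at least the number of integer solutions of $a_1+\dots+a_{g-1}+2b=u$ with $0\le a_1\le\dots\le a_{g-1}\le b$. For fixed $g$ this number has order $u^{g-1}$.

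\begin{cor}
For fixed $g\ge2$ and even $u\to\infty$, we have $\dim M_{g,u}/\dim B_{g,u}=O(u^{1-g})$.
\end{cor}

\subsection{Lower Bounds}

The following criterion is the weight system version of a result of Morton and Cromwell. We include its short proof.

\begin{prop}\label{P:free}
{\rm\cite{mc}} If $V\otimes V$ is multiplicity-free, then $W_V$ is mutation invariant.
\end{prop}
{\sc Proof:} The value of $W_V$ depends on a share only through the invariant operator $S$ which the share defines on $V\otimes V$. This operator is a scalar on each irreducible summand, so it commutes with the exchange of the two factors. Reversing both arcs replaces $S$ by its adjoint for the contravariant form. The summands are orthogonal for this form, so $S$ is self-adjoint. $\Box$

Suppose that the module with highest weight $k\omega$ has a multiplicity-free square for every $k$. Taking the coefficient of $k^u$ as in section~\ref{SS:lie}, we see that $D\mapsto\Phi_\g(D)(x)$ lies in $M_{g,u}$. This applies to the $\gl_N$-modules with rectangular Young diagrams, and to the symmetric powers of the standard module of $\mathfrak{sp}_4$ (see \cite{st}).

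\begin{thm}\label{T:lower}
If $g\geq1$ and $u\ge2g$ is even, the symbols obtained from rectangular Young diagrams span a subspace of $M_{g,u}$ of dimension at least $g^2/12$.
\end{thm}
{\sc Proof:} For diagrams with $r$ rows and $N=r+s$, the matrix $x$ is diagonal, with $r$ entries 1 and $s$ entries 0. It is enough to find $g^2/12$ diagrams in $B_{g,u}$ whose values at $x$ are linearly independent polynomials in $r$ and $s$.

Write $\gl_N=\mathfrak k\oplus\mathfrak m$, where $\mathfrak k=\gl_r\oplus\gl_s$ and $(\ad x)^2$ is the projection onto $\mathfrak m$. A double edge with an odd number of legs on each side gives, up to sign, the bilinear form $\tr(\ad y\,\ad x\,\ad y'\,\ad x)$. This form has $\mathfrak m$ in its kernel. On $y=y'=(y_1,y_2)\in\mathfrak k$ it equals
$$2s\tr y_1^2+2r\tr y_2^2-4\tr y_1\tr y_2.$$
The corresponding operator has eigenvalue $2s$ on $\mathfrak{sl}_r$, eigenvalue $2r$ on $\mathfrak{sl}_s$, and eigenvalues $0$ and $2N$ on the center of $\mathfrak k$. So for $i\ge1$ a necklace of $2i$ such double edges has value a nonzero constant times
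$$Q_i=(r^2-1)s^{2i}+(s^2-1)r^{2i}+N^{2i}.$$
It has $2i+1$ loops, and can be given any even number $u\ge4i$ of legs. For $i=0$ we use the wheel, with $Q_0=rs$. As a polynomial in $rs$ over $\C[N]$, each $Q_i$ has degree $i+1$. So the $Q_i$ are independent over $\C[N]$.

Replacing a vertex by a triangle adds one loop and multiplies the value by $\pm N$. Replacing it by a cube with one vertex cut out adds three loops, and also multiplies the value by a scalar \cite{vo}. (The inserted tensor lies in $\mathfrak{sl}_N^{\otimes3}$ and is fixed by all automorphisms, so it is a multiple of the bracket.) To find the scalar, let $\psi=\sum\ad e_j\otimes\ad e^j$, for dual bases $e_j,e^j$. On $\mathfrak{sl}_N^{\otimes2}$ its nonzero eigenvalues are $\pm2$, $-N$ and $-2N$, with total multiplicities $N^2(N^2-3)/2$, $2(N^2-1)$ and $1$. Up to sign, the cube has value $\tr\psi^4=2N^2(N^2-1)(N^2+12)$ and the theta graph has value $2N(N^2-1)$. So the scalar is $\pm N(N^2+12)$.

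For each solution of $a+2i+3b=g-1$ in nonnegative integers, we thus have a diagram whose value is a nonzero multiple of $Q_iN^{a+b}(N^2+12)^b$. For fixed $i$ the cofactors of $Q_i$ vanish to different orders at $N=0$, so all these values are independent. The number of solutions is the integer nearest to $(g+2)^2/12$, which is at least $g^2/12$. $\Box$

For two loops we can give the exact answer. It shows that flows with values $\pm2$ are needed in Theorem~\ref{T:loop}.

\begin{thm}\label{T:two}
For even $u$, $\dim M_{2,u}=\min(2,\lfloor u/6\rfloor+1)$, while $\dim B_{2,u}=\lfloor u/6\rfloor+1$. So the Intersection Graph Conjecture fails for weight systems of loop order $2$ exactly in the odd degrees $n\ge13$.
\end{thm}
{\sc Proof:} Let $e_2,e_3$ be the elementary symmetric functions of the flows on the three edges of the theta graph $\Theta$. By IHX and the symmetries of $\Theta$, the space $B_{2,u}$ is spanned by the $(\Theta,f)$ with $f\in\C[e_2,e_3^2]$. There are no further relations \cite{da}. A symbol vanishes on the multiples of $F_v^2=-e_3^2(4e_2^3+27e_3^2)$, which gives the upper bound.

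The value $\Phi_\g(\Theta,f)(x)$ is a sum of values of $f$ at the triples of eigenvalues of $\ad x$ for which the bracket is nonzero. The weights are sums of squares of structure constants, so they all have the same sign. For $\gl_2$ every such triple has $e_3=0$, and $(1,-1,0)$ occurs. For $\mathfrak{sp}_4$, with $x$ the highest weight of the standard module, the triple $(1,1,-2)$ occurs as well. So the first symbol is nonzero, and for $u\ge6$ the two are independent. $\Box$

\section{The Colored HOMFLYPT Weight Systems}\label{S:homfly}

Let $H_n\subset P_n^*$ be spanned by the restrictions of the $W_V$, for all $N$ and all irreducible finite-dimensional $\gl_N$-modules $V$. Dasbach \cite{da} proved that $\dim H_n$ grows faster than $e^{c\sqrt n}$ for every $c<\pi\sqrt{2/3}$. In this section we find the order of growth of $H_n\cap M_n$. We first translate the relations of section~\ref{S:relations} into symmetric functions. We then show that what is left over is controlled by a ring of Krull dimension at most 2.

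\subsection{Symmetric Functions}

Let $c_k=\tr x^k$, so that $c_0=N$. For a polynomial $Q(y_1,\dots,y_m)$, put
$$\langle Q\rangle=\sum_{i_1,\dots,i_m}Q(x_{i_1},\dots,x_{i_m})\in\C[c_0,c_1,\dots],$$
where $x_1,\dots,x_N$ are the eigenvalues of $x$. This expression is unchanged when the variables of $Q$ are permuted. It identifies symmetric polynomials in $m$ variables with forms of degree $m$ in the $c_k$.

Let $U_{m,u}$ consist of the $\langle Q\rangle$ with $Q$ homogeneous of degree $u$ and invariant under simultaneous translation of its variables. Equivalently, these are the forms of degree $m$ in the $c_k$ and degree $u$ in $x$ which are unchanged when a scalar is added to $x$. Let $K_{m,u}\subset U_{m,u}$ consist of the elements which vanish whenever $x$ has at most two distinct eigenvalues. We write $U(g,u)$ and $K(g,u)$ for the direct sums of these spaces over $m=g+1,g-1,g-3,\dots$.

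If $Q$ is symmetric and $x$ has eigenvalues $a,b$ with multiplicities $r,s$, then
\begin{equation}\label{E:rs}
\langle Q\rangle=\sum_j\binom mj r^js^{m-j}\,Q(\underbrace{a,\dots,a}_{j},b,\dots,b).
\end{equation}
By translation and scaling we may take $(a,b)=(1,0)$. So $K(g,u)$ is the kernel of a map from $U(g,u)$ to the polynomials in $r,s$ of degree at most $g+1$. It follows that
\begin{equation}\label{E:UK}
\dim U(g,u)/K(g,u)\le(g+2)^2.
\end{equation}
It also follows that an element of $K(g,u)$ which is divisible by $N$ lies in $N\cdot K(g-1,u)$.

Define
\begin{align*}
\Delta(y_1,y_2,y_3)&=(y_1-y_2)(y_2-y_3)(y_3-y_1),\\
F(y_1,y_2,y_3)&=\Delta\cdot(y_1+y_2-2y_3)(y_2+y_3-2y_1)(y_3+y_1-2y_2).
\end{align*}
A theorem of Kleitman and Lov\'asz (see \cite{lo}) says that the polynomials $\Delta(y_i,y_j,y_k)$ generate the ideal of the set of points with at most two distinct coordinates. By (\ref{E:rs}), then,
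\begin{equation}\label{E:K}
K_{m,u}=\{\langle\Delta(y_1,y_2,y_3)Q\rangle: Q\mbox{ translation invariant of degree }u-3\}
\end{equation}
for $m\ge3$, and $K_{m,u}=0$ for $m\le2$. (To make $Q$ translation invariant, substitute $y_i-y_1$ for each $y_i$.)

\begin{defn}
The subspace $J_{m,u}\subset K_{m,u}$ is spanned by the elements of degree $u$ of the forms
$$\langle F(y_1,y_2,y_3)\,Q(y_1,\dots,y_m)\rangle\qquad(m\ge3),$$
$$\langle\Delta(y_1,y_2,y_3)(y_1+y_2+y_3-3y_m)\,Q(y_1,\dots,y_{m-1})\rangle\qquad(m\ge4),$$
with $Q$ translation invariant. We put
$$\varepsilon(u)=\sum_m\dim\frac{K_{m,u}}{J_{m,u}+N\cdot K_{m-1,u}}.$$
\end{defn}

\begin{prop}\label{P:krull}
The number $\varepsilon(u)$ is finite, and $\varepsilon(u)=O(u)$.
\end{prop}
{\sc Proof:} Let $\Lambda=\C[z_1,z_2,z_3,\mu_0,\mu_1,\dots]/(z_1+z_2+z_3)$, graded by $\deg z_i=1$ and $\deg\mu_k=k$. Write $\bar y=(y_1+y_2+y_3)/3$, and define a linear map
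$$\Psi\bigl(z_1^{a_1}z_2^{a_2}z_3^{a_3}\mu_{k_1}\cdots\mu_{k_d}\bigr)=\Bigl\langle\Delta(y_1,y_2,y_3)\prod_{i=1}^3(y_i-\bar y)^{a_i}\prod_{j=1}^d(y_{3+j}-\bar y)^{k_j}\Bigr\rangle.$$
By (\ref{E:K}), it maps the part of $\Lambda$ of degree $u-3$ onto $\bigoplus_mK_{m,u}$.

We write $\mu(\cdot)$ for the linear substitution $y^k\mapsto\mu_k$, or $y^ky'^l\mapsto\mu_k\mu_l$ when there are two variables. Let $\mathfrak b\subset\Lambda$ be the homogeneous ideal generated by
\begin{enumerate}
\item $\mu_0$, $\mu_1$ and $z_1z_2z_3$;
\item $\mu\bigl(y^lF(z_i,z_j,y)/(z_i-z_j)\bigr)$, for $i\ne j$ and $l\ge0$;
\item $\mu\bigl(y'^2F(z_1,y,y')\bigr)$.
\end{enumerate}
The map $\Psi$ takes multiples of $\mu_0$ into the spaces $N\cdot K_{m-1,u}$, and multiples of $\mu_1$ to combinations of generators of $J_{m,u}$ of the second kind. For each of the other generators of $\mathfrak b$, the polynomial inside the brackets is divisible by $F$ evaluated at three of its variables. So its multiples go to combinations of generators of the first kind. Hence $\varepsilon(u)$ is at most the dimension of $\Lambda/\mathfrak b$ in degree $u-3$.

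The polynomial $F(z_i,z_j,y)/(z_i-z_j)$ has degree 5 in $y$, with leading coefficient $\pm2$. So $\Lambda/\mathfrak b$ is generated by $z_1,z_2,\mu_2,\mu_3,\mu_4$, all of positive degree. It remains to show that its variety has dimension at most 2.

At a point with $z\ne0$, the triple $z$ is a permutation of $(a,-a,0)$ with $a\neq0$. The functional $\mu$ on $\C[y]$ then vanishes on all multiples of
$$y(y^2-a^2)(y^2-9a^2)\quad\mbox{and}\quad y(y^2-a^2)(y-2a)(2y-a),$$
and hence on all multiples of $y(y^2-a^2)$. Since $\mu_0=\mu_1=0$, the point is determined by $a$, $\mu_2$ and the permutation.

At a point with $z=0$, we have $\mu_k=0$ for all $k\ge5$. Since
$$F(0,y,y')=\pm(2y^5y'-5y^4y'^2+5y^2y'^4-2yy'^5),$$
the last generator gives $\mu_4^2=0$. So the point is determined by $\mu_2$ and $\mu_3$. $\Box$

\subsection{Planar Graphs and Ladders}

For $D\in B_{g,u}$, the polynomials $\Phi_{\gl_N}(D)$ are specializations of a single element $\Phi(D)\in U(g,u)$, given by a state sum \cite{bn,cd,da}. To compute $\Phi(G,f)$, we choose a cyclic order at each vertex of $G$ in all possible ways, with a sign $-1$ for each order which is opposite to the given one. Each choice embeds $G$ in an oriented surface, with $m$ faces, say. Label the faces $y_1,\dots,y_m$, and give each edge the difference of the labels on its left and right. This defines a flow, and so turns $f$ into a translation invariant polynomial $Q$. The choice contributes $\pm\langle Q\rangle$.

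Suppose that $G$ is the theta graph or is planar and 3-connected, and that $u$ is even. Such graphs exist for all $g\ge2$. By Whitney's theorem exactly two choices give spheres. They are mirror images, and they contribute equally. So
\begin{equation}\label{E:top}
\Phi(G,f)=\pm2\langle Q\rangle+(\mbox{terms with }m<g+1),
\end{equation}
and every translation invariant $Q(y_1,\dots,y_{g+1})$ of degree $u$ arises from some $f$.

Let $R(g,u)$ be the span of the $\Phi([T,E])$, for all $[T,E]\in B_{g,u}$ as in Theorem~\ref{T:relation}. If $x$ has only two eigenvalues, any three eigenvalues of $\ad x$ with sum 0 have product 0. Because of the legs on the three joining edges, it follows that $R(g,u)\subset K(g,u)$. Inserting a double edge without legs next to a free end of $E$ multiplies $\Phi([T,E])$ by $\pm2N$, so
\begin{equation}\label{E:N}
N\cdot R(g-1,u)\subset R(g,u).
\end{equation}

\begin{prop}\label{P:ladder}
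Let $u\ge8$ be even, and let $m=g+1-2k$ with $k\ge0$. Then every element of $J_{m,u}$ is congruent, modulo $R(g,u)+N\cdot K(g-1,u)$, to a sum of elements of the spaces $K_{m',u}$ with $m'<m$.
\end{prop}
{\sc Proof:} Take $G$ as in (\ref{E:top}), and let $y_1,y_2,y_3$ label the faces at $v$. The graph $G^v$ is also planar and 3-connected, and we label its new face $y_m$. The leading terms of the two elements of Corollary~\ref{C:relations} are then, up to nonzero constants, the two kinds of generators of $J_{m,u}$. This proves the case $k=0$.

Now let $k>0$, and let $D$ be one of these elements, with $m-1$ loops. We will find an element of $R(g,u)$ which is congruent to $\Phi(D)$ modulo $N$. Both lie in $K(g,u)$, so their difference will lie in $N\cdot K(g-1,u)$, and we will be done.

Since $u\ge8$, the polynomial $h$ in Corollary~\ref{C:relations} has positive degree. The differences of two inflows at the vertices other than $v$ span all linear functions on flows. So we may assume that $h=(p_a-p_b)h'$, where $a,b,d$ are the edges at a vertex $v'\ne v$ and $h'$ is a monomial. The vertex $v'$ together with the factor $p_a-p_b$ is, up to sign, the tensor
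\begin{equation}\label{E:rung}
\bigl(\psi(a\otimes b+b\otimes a),\;x\otimes d\bigr).
\end{equation}
Here $\psi=\sum\ad e_j\otimes\ad e^j$ is a single rung between two strands.

Replace (\ref{E:rung}) by the ladder $\bigl(\psi^{2k+1}(a\otimes b),x\otimes d\bigr)$. This changes only $E$ and adds $2k$ loops, so it gives an element of $R(g,u)$. For traceless matrices, expanding each $\ad$ as left minus right multiplication gives
\begin{align*}
\bigl(\psi^2(a\otimes b),a'\otimes b'\bigr)={}&N\bigl(\tr(abb'a')+\tr(a'b'ba)\bigr)+2\tr(aa')\tr(bb')\\
&+2\tr(ab')\tr(ba')+2\tr(ab)\tr(a'b').
\end{align*}
We may apply this to the first two rungs of the ladder, because all four edges leaving that square end at trivalent vertices, and so carry traceless matrices. The first term is divisible by $N$. So is the last, since it closes the next rung into a double edge. Thus, modulo $N$, the first two rungs act as twice the sum of the identity and the exchange of $a$ and $b$. After $k$ such steps the ladder becomes $2^{2k-1}$ times (\ref{E:rung}). $\Box$

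\subsection{The Order of Growth}

\begin{thm}\label{T:homfly}
There are constants $C_1,C_2>0$ such that, for all large $n$,
$$C_1n^3\le\dim(H_n\cap M_n)\le C_2n^3.$$
\end{thm}
{\sc Proof:} The weight systems used in Theorem~\ref{T:lower} lie in $H_n\cap M_n$. Summing $g^2/12$ over all $g\le(n+1)/3$ with $n+1-g$ even gives the lower bound.

For the upper bound, filter $H_n\cap M_n$ by loop order. The symbol of an element of $H_n$ factors through $\Phi$, and the symbol of an element of $M_n$ satisfies Theorem~\ref{T:relation}. So loop order $g$ contributes at most $\dim U(g,u)/R(g,u)$. Odd values of $u$ contribute nothing. The values $u\le6$ contribute $O(n)$, since $\dim U_{m,u}$ is at most the number of partitions of $u$.

Let $u\ge8$ be even, and put $\delta(g,u)=\dim K(g,u)/R(g,u)$. Filtering $K(g,u)$ by $m$, we see from Proposition~\ref{P:ladder} that $R(g,u)+N\cdot K(g-1,u)$ has codimension at most $\varepsilon(u)$ in $K(g,u)$. Together with (\ref{E:N}), this gives
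$$\delta(g,u)\le\delta(g-1,u)+\varepsilon(u).$$
Since $K(1,u)=0$, we get $\delta(g,u)\le g\,\varepsilon(u)$. By (\ref{E:UK}) and Proposition~\ref{P:krull},
$$\dim U(g,u)/R(g,u)\le(g+2)^2+g\,\varepsilon(u)=O(n^2).$$
There are at most $n$ values of $g$, which completes the proof. $\Box$

{\it Remark:} Our relations also account for the degree of the example of Morton and Cromwell, with no computation on knots. The element
$$\bigl\langle\Delta(y_1,y_2,y_3)^2(y_1+y_2+y_3-3y_4)(y_1+y_2+y_3-3y_5)\bigr\rangle\in J_{5,8}$$
is nonzero, since for generic real $x$ it is a nonzero sum of squares. By (\ref{E:top}) it is the leading term of a relation in $B_{4,8}$. So $M_{4,8}\ne B_{4,8}^*$, and the Intersection Graph Conjecture fails in degree $4+8-1=11$.

Two questions remain open. We have not bounded $\dim M_n$ itself by a polynomial, because Theorem~\ref{T:loop} is not uniform in $g$ and Theorem~\ref{T:homfly} concerns only $H_n$. We have also not closed the gap between $g^2/12$ and $2^{g-1}(2g-3)!!$. We expect that the true orders of growth are $n^3$ and $g^2$.

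\begin{thebibliography}{99}
\bibitem{bn} D. Bar-Natan, On the Vassiliev knot invariants, {\it Topology} 34 (1995), 423--472.
\bibitem{cd} S. Chmutov and S. Duzhin, A lower bound for the number of Vassiliev knot invariants, {\it Topology Appl.} 92 (1999), 201--223.
\bibitem{cdl} S. Chmutov, S. Duzhin and S. Lando, Vassiliev knot invariants I--III, {\it Adv. Soviet Math.} 21 (1994), 117--145.
\bibitem{cdm} S. Chmutov, S. Duzhin and J. Mostovoy, {\it Introduction to Vassiliev Knot Invariants}, Cambridge University Press, 2012.
\bibitem{cl} S. Chmutov and S. Lando, Mutant knots and intersection graphs, {\it Algebr. Geom. Topol.} 7 (2007), 1579--1598; arXiv:0704.1313.
\bibitem{da} O. Dasbach, On the combinatorial structure of primitive Vassiliev invariants III: a lower bound, {\it Commun. Contemp. Math.} 2 (2000), 579--590.
\bibitem{gk} S. Garoufalidis and A. Kricker, A rational noncommutative invariant of boundary links, {\it Geom. Topol.} 8 (2004), 115--204.
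\bibitem{it} T. Ito, Mutation invariance for the zeroth coefficients of the colored HOMFLY polynomial, arXiv:1710.09969.
\bibitem{kn} J. Kneissler, On spaces of connected graphs I: properties of ladders, in {\it Knots in Hellas '98}, World Scientific, 2000.
\bibitem{kl} N. Kodaneva and S. Lando, Polynomial graph invariants induced from the $\gl$-weight system, arXiv:2312.17519.
\bibitem{la} S. Lando, On a Hopf algebra in graph theory, {\it J. Combin. Theory Ser. B} 80 (2000), 104--121.
\bibitem{lo} L. Lov\'asz, Stable sets and polynomials, {\it Discrete Math.} 124 (1994), 137--153.
\bibitem{me} B. Mellor, A few weight systems arising from intersection graphs, arXiv:math/0004080.
\bibitem{mc} H. Morton and P. Cromwell, Distinguishing mutants by knot polynomials, {\it J. Knot Theory Ramifications} 5 (1996), 225--238.
\bibitem{mu} J. Murakami, Finite type invariants detecting the mutant knots, in {\it Knot Theory} (dedicated to K. Murasugi), Osaka, 2000.
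\bibitem{ro} L. Rozansky, A rationality conjecture about Kontsevich integral of knots and its implications to the structure of the colored Jones polynomial, {\it Topology Appl.} 127 (2003), 47--76.
\bibitem{st} J. Stembridge, Multiplicity-free products and restrictions of Weyl characters, {\it Represent. Theory} 7 (2003), 404--439.
\bibitem{vo} P. Vogel, Algebraic structures on modules of diagrams, {\it J. Pure Appl. Algebra} 215 (2011), 1292--1339.
\end{thebibliography}

\end{document}
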